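\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the strong field asymptotics\\ for the magnetic Dirichlet Laplacian on disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baur and Weidl showed that each eigenvalue branch of the Dirichlet Laplacian with constant magnetic field on a disk lies above a Landau level, and they determined its exponentially small distance to that level for strong fields. We give a short proof of this theorem. Green's identity yields an exact formula for the derivative of the reciprocal of the distance, and one integration gives the asymptotics. No quasimodes and no asymptotics of hypergeometric functions are needed. We also derive their second theorem, on the sharp excess factor in the magnetic P\'olya inequality, from a standard coherent state computation.
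\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a non-empty open set of finite measure, let $B>0$, and put $A(x)=\frac B2(-x_2,x_1)$. We write $H_B^\Omega$ for the self-adjoint operator in $L^2(\Omega)$ associated with the closure of the form
\[
\int_\Omega |(-i\nabla+A)\psi|^2\dd x,\qquad \psi\in C_0^\infty(\Omega).
\]
Its spectrum consists of eigenvalues $\lambda_1(\Omega,B)\le\lambda_2(\Omega,B)\le\dots$, repeated according to multiplicity. The Riesz mean of order $\gamma\ge0$ is
\[
\tr(H_B^\Omega-\lambda)_-^\gamma=\sum_{n:\,\lambda_n(\Omega,B)<\lambda}(\lambda-\lambda_n(\Omega,B))^\gamma ,
\]
which for $\gamma=0$ is the counting function $N(H_B^\Omega,\lambda)$.

On a disk, the eigenvalues form branches $\lambda_{m,l}(B)$, labelled by a radial index $m$ and the angular momentum $l$. As $B$ grows, each branch approaches one of the Landau levels $B,3B,5B,\dots$ from above. The main theorem of Baur and Weidl \cite{BW} (Theorem \ref{thm:disk} below) gives the asymptotics of the difference. Our purpose is to prove this theorem in a simpler way.

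Several proofs are known. The lowest branches were treated with trial states by Helffer and Persson Sundqvist \cite{HPS}. Baur and Weidl study the zeros of Kummer's function $M(a,b,z)$. They match the zeros in $a$ with the zeros in $z$, write the tail of the power series as a ${}_2F_2$ function, and use the asymptotics of that function in two rounds of estimates. Kachmar and Miranda \cite{KM} gave a variational proof, which also covers the Neumann problem. They add a growing correction to the Landau eigenfunctions, compute norms, energies and residuals of these trial states to exponential accuracy, and obtain matching bounds from the Rayleigh--Ritz principle and Temple's inequality. Helffer, Kachmar and Nicoleau \cite{HKN} use trial states and Agmon estimates to let $m$ grow with $B$, sharpening bounds of Vanlaere \cite{Vanlaere}.

As pointed out in \cite{HKN}, the formula has an earlier history for the harmonic oscillator confined to a ball. It appears without rigorous proof in the work of Hull and Julius \cite{HJ}. Gannot \cite{Gannot} proved it, for general radial wells and in a parameter range that covers $l\ne0$, by a WKB construction and a fixed point iteration.

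These proofs approximate the eigenfunction, or the equation for the eigenvalue, well enough to resolve an exponentially small quantity. We avoid this step. The distance $\varepsilon$ to the Landau level satisfies two classical identities, both containing the unknown normal derivative of the eigenfunction: Green's identity for $\varepsilon$ and Hadamard's formula for its derivative $\varepsilon'$. Eliminating the normal derivative gives an exact expression for $(1/\varepsilon)'$. The only unknown left in it is the overlap of the Dirichlet eigenfunction with the Landau eigenfunction. It suffices to know that the square of this overlap is $1+O(B^{-1})$, and that follows from Green's identity and Bessel's inequality.

Hadamard's formula is a familiar tool for such operators, see Dauge and Helffer \cite{DH}. For the half-plane, Hislop, Popoff and Soccorsi \cite{HPSo} combine it with a pointwise estimate of the normal derivative to find the asymptotics of the derivatives of the band functions. We have not seen the elimination just described used for the present problem.

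The second theorem of \cite{BW} concerns the inequalities
\begin{equation}\label{eq:ELV}
\tr(H_B^\Omega-\lambda)_-^\gamma\le R_\gamma L^{\mathrm{cl}}_{\gamma,2}|\Omega|\lambda^{1+\gamma},\qquad \lambda\ge0,
\end{equation}
where $L^{\mathrm{cl}}_{\gamma,2}=(4\pi(1+\gamma))^{-1}$ and, with the convention $0^0=1$,
\[
R_\gamma=\begin{cases}2\bigl(\frac{\gamma}{1+\gamma}\bigr)^\gamma,&0\le\gamma<1,\\ 1,&\gamma\ge1.\end{cases}
\]
The case $\gamma=1$ is due to Erd\H{o}s, Loss and Vougalter \cite{ELV} and implies the others. Frank, Loss and Weidl \cite{FLW} showed that the factors $R_\gamma$ are optimal, and Frank \cite[Theorem 3.6]{Frank} that they are optimal for each fixed $\Omega$. Baur and Weidl recover Frank's result from their analysis of the disk and a covering argument. For completeness we include a direct proof by coherent states, for which we claim no new idea.

Section \ref{sec:results} fixes the notation for the disk and states the results. The asymptotics are proved in Section \ref{sec:disk} and the sharpness statements in Section \ref{sec:polya}. These two sections are independent of each other.

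\section{Preliminaries and statement of results}\label{sec:results}

\subsection{Separation of variables on disks}\label{subsec:radial}

Let $D_R$ be the disk of radius $R$ around the origin. Fix $l\in\Z$ and put
\[
b=|l|+1,\qquad z=\frac{BR^2}{2},\qquad w(s)=s^{b-1}e^{-s},\qquad p(s)=s^be^{-s}.
\]
In polar coordinates, we write a function of angular momentum $l$ as
\[
\psi(r,\varphi)=e^{il\varphi}s^{|l|/2}e^{-s/2}u(s),\qquad s=\frac{Br^2}{2}.
\]
On such functions $(-i\nabla+A)^2$ equals $-\Delta+Bl+B^2r^2/4$, and it acts on $u$ as $B(l+|l|+1+2L)$, where
\[
Lu=-su''-(b-s)u'=-\frac1w(pu')'
\]
is the Laguerre operator. Up to a constant factor, the scalar product of $L^2(D_R)$ becomes, for real $u$ and $v$,
\[
\langle u,v\rangle=\int_0^z uv\,w\dd s .
\]

The solutions of $Lu=\nu u$ for which $\psi$ is of class $H^1$ near the origin are the multiples of Kummer's function $M(-\nu,b,s)$, which is entire in $(\nu,s)$, see \cite[\S13.2]{DLMF}. We use no other property of $M$. It follows that the eigenvalues
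\[
\nu_0(z)<\nu_1(z)<\dots
\]
of $L$ with the boundary condition $u(z)=0$ are simple, and that they are the zeros of $\nu\mapsto M(-\nu,b,z)$. Since $H_B^{D_R}$ has compact resolvent, the corresponding real normalized eigenfunctions $u_0,u_1,\dots$ form an orthonormal basis of $L^2((0,z),w\dd s)$. We suppress their dependence on $z$, and $u_j'$ always denotes the derivative in $s$. The eigenvalue branches of the disk, labelled as in \cite{BW}, are
\begin{equation}\label{eq:branches}
\lambda_{m,l}(B)=\bigl(l+|l|+1+2\nu_{m-1}(BR^2/2)\bigr)B,\qquad m\in\N .
\end{equation}

In the whole plane, the role of $u_n$ is played by the normalized Laguerre polynomial $P_n$ of degree $n$ for the weight $w$. The $P_n$, $n\in\N_0$, form an orthonormal basis of $L^2((0,\infty),w\dd s)$ and satisfy $LP_n=nP_n$. The square of the leading coefficient of $P_n$ is $(n!\,\Gamma(n+b))^{-1}$, see \cite[\S5.1 and \S5.7]{Szego}. Hence
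\begin{equation}\label{eq:leading}
p(z)P_n(z)^2=\frac{z^{b+2n}e^{-z}}{n!\,\Gamma(n+b)}\,(1+O(z^{-1}))\qquad\text{as }z\to+\infty .
\end{equation}

We need two consequences of the min-max principle at fixed angular momentum. Extending functions from the disk to the plane by zero gives
\begin{equation}\label{eq:minmax}
\nu_n(z)\ge n\qquad\text{for all }z>0,\ n\in\N_0 .
\end{equation}
Moreover, $\nu_n$ is continuous, because the potential $Bl+B^2r^2/4$ depends continuously on $B$ in $L^\infty(D_R)$.

\subsection{Asymptotics of the eigenvalue branches}

The following is \cite[Theorem 2.1]{BW}.

\begin{theorem}\label{thm:disk}
Let $m\in\N$, $l\in\Z$ and $R>0$. Then
\[
\frac{\lambda_{m,l}(B)}{B}>l+|l|+2m-1\qquad\text{for every }B>0,
\]
and, as $B\to+\infty$,
\[
\frac{\lambda_{m,l}(B)}{B}-(l+|l|+2m-1)=\frac{2}{\Gamma(m)\Gamma(|l|+m)}\left(\frac{BR^2}{2}\right)^{|l|+2m-1}e^{-BR^2/2}\,(1+O(B^{-1})).
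\]
\end{theorem}

The proof also gives all further terms of the expansion, see Remark \ref{rem:all}.

\subsection{Sharpness of the spectral inequalities}

For $\gamma=0$, inequality \eqref{eq:ELV} says that $\lambda_n(\Omega,B)\ge2\pi n/|\Omega|$. This is half of the bound conjectured by P\'olya in the absence of a field. The next two statements show that strong fields make this bound, and all the bounds \eqref{eq:ELV}, sharp on every $\Omega$. They are \cite[Theorem 2.2 and Corollary 2.3]{BW} and go back to \cite{Frank}.

\begin{theorem}\label{thm:polya}
Let $\Omega\subset\R^2$ be a non-empty open set of finite measure and let $\eta>0$. For every sufficiently large $B$ there is an $n\in\N$ such that
\[
\frac12\le\frac{|\Omega|\,\lambda_n(\Omega,B)}{4\pi n}\le\frac12+\eta .
\]
\end{theorem}

\begin{corollary}\label{cor:riesz}
Let $\Omega$ and $\eta$ be as above and let $\gamma\ge0$. For every sufficiently large $B$ there is a $\lambda>0$ such that
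\[
R_\gamma-\eta\le\frac{\tr(H_B^\Omega-\lambda)_-^\gamma}{L^{\mathrm{cl}}_{\gamma,2}|\Omega|\lambda^{1+\gamma}}\le R_\gamma .
\]
\end{corollary}

The first inequality of the theorem and the second inequality of the corollary restate \eqref{eq:ELV}. As in \cite{BW}, we quote them and prove the other two.

\section{Proof of Theorem \ref{thm:disk}}\label{sec:disk}

Let $f$ be a real solution of $Lf=\mu f$ that is smooth on $[0,z]$. Since $p(0)=0$ and $u_j(z)=0$, integrating $\langle Lu_j,f\rangle-\langle u_j,Lf\rangle$ by parts gives Green's identity
\begin{equation}\label{eq:green}
(\nu_j(z)-\mu)\,\langle u_j,f\rangle=-p(z)\,u_j'(z)\,f(z).
\end{equation}
We apply it to study the shifts and the overlaps
\[
\varepsilon_n(z)=\nu_n(z)-n,\qquad c_{j,n}(z)=\langle u_j,P_n\rangle .
\]

\begin{lemma}\label{lem:ode}
For every $n\in\N_0$, the function $\varepsilon_n$ is positive and differentiable on $(0,\infty)$. Wherever $P_n(z)\ne0$, it satisfies
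\begin{equation}\label{eq:ode}
\frac{\mathrm d}{\mathrm dz}\,\frac1{\varepsilon_n(z)}=\frac{c_{n,n}(z)^2}{p(z)P_n(z)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $z$. For $\zeta>0$ let $f_\zeta=C\,M(-\nu_n(\zeta),b,\cdot\,)$, where the constant $C$ is chosen so that $f_z=u_n$ on $[0,z]$. As $\zeta\to z$, the continuity of $\nu_n$ shows that $f_\zeta\to f_z$ in $C^1([0,z+1])$. Thus $\langle u_n,f_\zeta\rangle\to1$. Since $f_\zeta(\zeta)=0$, the mean value theorem also gives $f_\zeta(z)/(z-\zeta)\to u_n'(z)$. Taking $j=n$ and $f=f_\zeta$ in \eqref{eq:green} and dividing by $z-\zeta$, we obtain Hadamard's formula
\begin{equation}\label{eq:hadamard}
\varepsilon_n'(z)=-p(z)\,u_n'(z)^2 .
\end{equation}
Here $u_n'(z)\ne0$, because $u_n$ is a non-trivial solution of a second order equation with $u_n(z)=0$. So $\varepsilon_n$ is strictly decreasing. As it is non-negative by \eqref{eq:minmax}, it is positive.

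Now take $j=n$ and $f=P_n$ in \eqref{eq:green}, square, and insert \eqref{eq:hadamard}. The result is
\[
\varepsilon_n(z)^2\,c_{n,n}(z)^2=-\varepsilon_n'(z)\,p(z)P_n(z)^2,
\]
which is \eqref{eq:ode}.
\end{proof}

It remains to see that the numerator in \eqref{eq:ode} is close to one.

\begin{lemma}\label{lem:overlap}
For every $n\in\N_0$ we have $c_{n,n}(z)^2=1+O(z^{-2})$ as $z\to+\infty$.
\end{lemma}

\begin{proof}
For large $z$ put $t=P_n(z)/P_{n+1}(z)$, so that $t=O(z^{-1})$. Comparing \eqref{eq:green} for $f=P_n$ and for $f=P_{n+1}$, we find
\[
(\nu_j-n)\,c_{j,n}=t\,(\nu_j-n-1)\,c_{j,n+1}.
\]
If $j>n$, then $\nu_j\ge n+1$ by \eqref{eq:minmax}, and therefore $|c_{j,n}|\le|t|\,|c_{j,n+1}|$. Bessel's inequality for the system $(u_j)$ yields $\sum_{j>n}c_{j,n}^2\le t^2$. If $j<n$, then $c_{j,n}^2\le1-c_{j,j}^2$ by Bessel's inequality for the pair $P_j,P_n$, applied to $u_j$ extended by zero. Finally, Parseval's identity reads $\sum_jc_{j,n}^2=1-\int_z^\infty P_n^2w\dd s$. Together these give
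\[
0\le1-c_{n,n}^2\le\int_z^\infty P_n^2\,w\dd s+t^2+\sum_{j<n}(1-c_{j,j}^2).
\]
The integral is exponentially small, and the sum is empty for $n=0$. The claim follows by induction on $n$.
\end{proof}

We can now finish the proof. Put $q=b+2n$. The two lemmas and \eqref{eq:leading} give
\[
\frac{\mathrm d}{\mathrm dz}\,\frac1{\varepsilon_n(z)}=n!\,\Gamma(n+b)\,z^{-q}e^{z}+O(z^{-q-1}e^z).
\]
Integrate this from a large fixed $z_0$ to $z$. We have $\int_{z_0}^zs^{-q-1}e^s\dd s=O(z^{-q-1}e^z)$ by l'H\^opital's rule, and then $\int_{z_0}^zs^{-q}e^s\dd s=z^{-q}e^z+O(z^{-q-1}e^z)$ by an integration by parts. The constant $1/\varepsilon_n(z_0)$ is absorbed in the error term. Taking reciprocals, we arrive at
\begin{equation}\label{eq:final}
\varepsilon_n(z)=\frac{z^{b+2n}e^{-z}}{n!\,\Gamma(n+b)}\,(1+O(z^{-1}))\qquad\text{as }z\to+\infty .
\end{equation}
By \eqref{eq:branches},
\[
\frac{\lambda_{m,l}(B)}B-(l+|l|+2m-1)=2\,\varepsilon_{m-1}(BR^2/2).
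\]
So the positivity of $\varepsilon_{m-1}$ is the first assertion of the theorem, and \eqref{eq:final} with $n=m-1$ and $b=|l|+1$ is the second. \qed

\begin{remark}\label{rem:all}
In the proof of Lemma \ref{lem:overlap} one may replace $P_{n+1}$ by $P_{n+K}$ for any $K\in\N$. Then $t=O(z^{-K})$, and $|\nu_j-n-K|\le K(\nu_j-n)$ for $j>n$, so that $c_{n,n}^2=1+O(z^{-2K})$. If $z_0>0$ lies beyond the zeros of $P_n$, we conclude that
\[
\frac1{\varepsilon_n(z)}=(1+O(z^{-2K}))\int_{z_0}^z\frac{e^s}{s^bP_n(s)^2}\dd s\qquad\text{for every }K\in\N .
\]
Repeated integration by parts now gives the expansion to all orders. The same integral defines the second solution of the radial equation, which is how it enters Gannot's proof of a complete expansion \cite{Gannot}.
\end{remark}

\section{Proof of Theorem \ref{thm:polya} and Corollary \ref{cor:riesz}}\label{sec:polya}

Both statements rest on the fact that almost $B|\Omega|/2\pi$ eigenvalues lie within a bounded distance of $B$. To show this we average over a family of trial states. Frank and Laptev \cite{FL} use the kernels of the Landau projections in this way, and Harrell, Provenzano and Stubbe \cite{HPSt} use plane waves with a cutoff for the non-magnetic Dirichlet problem. See also \cite{CLPS} for the magnetic Neumann problem.

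\begin{lemma}\label{lem:count}
Let $\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le1$. For all $B>0$ and $\tau>0$,
\[
N(H_B^\Omega,B+\tau)\ge\frac B{2\pi}\int_\Omega\Bigl(\chi^2-\frac{|\nabla\chi|^2}{\tau}\Bigr)\dd x .
\]
\end{lemma}

\begin{proof}
The bottom of the spectrum of $(-i\nabla+A)^2$ in $L^2(\R^2)$ is the eigenvalue $B$, and the orthogonal projection $\Pi$ onto its eigenspace has the well-known kernel
\[
g_y(x)=\Pi(x,y)=\frac B{2\pi}\exp\Bigl(-\frac B4|x-y|^2-iA(y)\cdot x\Bigr).
\]
In particular, $\lambda_k:=\lambda_k(\Omega,B)\ge B$. Let $(\psi_k)$ be a corresponding orthonormal eigenbasis and put
\[
\theta_k=\int_{\R^2}|\langle\chi g_y,\psi_k\rangle_{L^2(\Omega)}|^2\dd y=\|\Pi(\chi\psi_k)\|^2\le1 .
\]
Differentiation gives
\[
|(-i\nabla+A)(\chi g_y)|^2=\Bigl(\frac{B^2}2|x-y|^2\chi^2-B\chi\nabla\chi\cdot(x-y)+|\nabla\chi|^2\Bigr)|g_y|^2 .
\]
For fixed $x$, the Gaussian $\frac{2\pi}B|g_y(x)|^2\dd y$ is a probability measure under which $x-y$ has mean zero and $|x-y|^2$ has mean $2/B$. Expanding $\chi g_y$ in the basis $(\psi_k)$ and integrating its squared norm and its energy over $y$, we therefore get
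\[
\sum_k\theta_k=\frac B{2\pi}\int_\Omega\chi^2\dd x,\qquad
\sum_k\lambda_k\theta_k=\frac B{2\pi}\int_\Omega\bigl(B\chi^2+|\nabla\chi|^2\bigr)\dd x .
\]
The right-hand side of the claimed inequality thus equals $\sum_k\bigl(1-(\lambda_k-B)/\tau\bigr)\theta_k$. Every term of this sum is at most one, and the terms with $\lambda_k\ge B+\tau$ are non-positive.
\end{proof}

\subsection{Proof of Theorem \ref{thm:polya}}

Let $0<\delta<1$. Choose $\chi$ as in Lemma \ref{lem:count} with $\int_\Omega\chi^2\dd x>(1-\delta)|\Omega|$. If $\tau$ is large enough, depending only on $\Omega$, $\delta$ and $\chi$, the lemma gives
\begin{equation}\label{eq:count}
n:=N(H_B^\Omega,B+\tau)\ge(1-\delta)\frac{B|\Omega|}{2\pi}\qquad\text{for all }B>0 .
\end{equation}
Then $n\ge1$ and $\lambda_n(\Omega,B)<B+\tau$, so
\[
\frac{|\Omega|\,\lambda_n(\Omega,B)}{4\pi n}\le\frac{1+\tau/B}{2(1-\delta)} .
\]
If $\delta$ is small, this is at most $\frac12+\eta$ for all large $B$. \qed

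\subsection{Proof of Corollary \ref{cor:riesz}}

Let $0\le\gamma<1$. With $\delta$, $\tau$ and $n$ as in \eqref{eq:count}, take $\lambda=(1+\gamma)(B+\tau)$. Each of the first $n$ eigenvalues contributes at least $(\gamma(B+\tau))^\gamma$ to the Riesz mean. Hence
\[
\frac{\tr(H_B^\Omega-\lambda)_-^\gamma}{L^{\mathrm{cl}}_{\gamma,2}|\Omega|\lambda^{1+\gamma}}
\ge\Bigl(\frac\gamma{1+\gamma}\Bigr)^\gamma\frac{4\pi n}{|\Omega|(B+\tau)}
\ge R_\gamma\,\frac{1-\delta}{1+\tau/B},
\]
and we again choose first $\delta$ small and then $B$ large.

For $\gamma\ge1$ we have $R_\gamma=1$. As in \cite{BW}, we use Weyl's law \cite[Theorem A.1]{Frank}, by which $N(H_B^\Omega,\lambda)/\lambda\to|\Omega|/4\pi$ as $\lambda\to+\infty$ for each fixed $B$. After integration, it shows that the quotient in the corollary tends to one. \qed

\end{document}
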